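\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate, stmaryrd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\db}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{A Single-Degree Criterion for Profinite Groups of Type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bieri-Eckmann criteria of Corob Cook, and their later numerical form, recognise a profinite group $G$ of type $\FP_\infty$ by a condition in every degree. Suppose that only finitely many primes divide $|G|$, and that $G$ has a nilpotent normal subgroup whose quotient has finite rank and dimension $d$. We show that the condition in any one degree greater than $d$ is enough, and that it forces $G$ to have finite rank. The bound $d$ is sharp. This answers a question of Kropholler for metanilpotent pro-$p$ groups and for soluble linear pro-$p$ groups. The proof rests on an inequality of Golod-Shafarevich type which holds in all degrees. With infinitely many primes the conclusion fails: we construct a group $\Zh^{\mathbb{N}} \rtimes \Zh$ of type $\FP_\infty$, which answers a question of Corob Cook in the negative.
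\end{abstract}

\maketitle

\section*{Introduction}

Corob Cook \cite[Theorem 2.2, Proposition 3.1]{CC1} characterised the profinite groups of type $\FP_n$ by the behaviour of their homology and cohomology on direct systems of modules. Corob Cook and Vannacci \cite{CV}, and then Cohen and Shusterman \cite{CS}, replaced the direct systems by one numerical invariant in each degree. To recognise type $\FP_\infty$, all these criteria need infinitely many degrees, and for general groups this cannot be avoided \cite[Proposition 4.6]{CC1}. For soluble groups one hopes for more. Those of finite rank are of type $\FP_\infty$ over $\Zh$ by \cite[Proposition 4.2]{CC1}, and \cite[Question 5.2]{CC1} asks whether there are any others. For pro-$p$ groups this is a question of Kropholler \cite[Open Question 6.12.1]{RZ}.

Our main result, Theorem \ref{main}, is a criterion in a single degree. Let $G$ be a profinite group whose order involves finitely many primes, with a nilpotent normal subgroup $N$ such that $G/N$ has finite rank and dimension $d$. We prove that $G$ is of type $\FP_\infty$ if and only if the numerical invariant is finite in one degree $n>d$, and that this happens if and only if $G$ has finite rank. For a pro-$p$ group the condition says just that $H^n(G,\F_p)$ is finite. The threshold does not depend on the class of $N$, and it is optimal for every $p$ and $d$. We also show that the restriction on primes is needed, by giving a negative answer to \cite[Question 5.2]{CC1}. Kropholler's question for arbitrary soluble pro-$p$ groups is not settled here.

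The closest earlier work is on pro-$p$ groups. King \cite{King} showed that if $G/N$ has finite rank, then $G$ is of type $\FP_n$ exactly when the homology of $N$ is finitely generated over $G/N$ up to degree $n$. This is effective when $N$ is abelian, since its homology is then known. That case goes back to King, and Kochloukova \cite{Koch} classified the metabelian pro-$p$ groups of type $\FP_n$. For nilpotent-by-abelian groups, Bridson and Kochloukova \cite{BK} and Kochloukova and Pinto \cite{KP} bounded torsion-free ranks of the homology of open subgroups. Wilson \cite{Wilson} used the Golod-Shafarevich inequality to show that an open subgroup $U$ of a finitely presented soluble pro-$p$ group $G$ has $O([G:U]^{1/2})$ generators. We follow his strategy, with a new inequality which for nilpotent-by-(finite rank) groups gives the exponent $1/n$ in degree $n$. Finally, in \cite{CC2} the torsion-free case of Kropholler's question is deduced from a non-vanishing statement for soluble profinite groups. Our example contradicts that statement (see Remark \ref{conflict}), and we use no result of \cite{CC2}.

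Section \ref{prelim} recalls the numerical criterion and the facts we need on groups of finite rank. Section \ref{complexes} contains the technical core, a lower bound for complexes over an elementary abelian group whose homology has small Loewy length. In Section \ref{groups} we apply this to nilpotent subgroups of profinite groups and prove the criterion. Section \ref{appl} gives the consequences for pro-$p$ groups and shows that they are sharp, and Section \ref{primes} contains the counterexample.

\section{Finite Modules and Finite Rank}
\label{prelim}

Subgroups are closed and homomorphisms are continuous unless we say otherwise. We write $k=\F_p$ for a prime $p$, and dimensions of vector spaces are over $k$. See \cite{RZ} for the homology and cohomology of profinite groups.

For a profinite group $G$, put
$$\tau_{n,p}(G)=\sup_M \frac{\dim H^n(G,M)}{\dim M} \in [0,\infty],$$
where $M$ runs over the non-zero finite $k\db{G}$-modules. By Pontryagin duality, homology gives the same number. By the long exact sequence it is enough to use simple modules, so $\tau_{n,p}(G)=\dim H^n(G,k)$ when $G$ is pro-$p$. The numerical criterion is the following; see \cite[Theorem 1.1]{CS}, which extends \cite[Corollary 5.7]{CV}.

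\begin{thm}
\label{numerical}
Let $n \leq \infty$. Then $G$ is of type $\FP_n$ over $\Zh$ if and only if $\sup_p \tau_{i,p}(G)$ is finite for each integer $i \leq n$. It is of type $\FP_n$ over $\Z_p$ if and only if $\tau_{i,p}(G)$ is finite for each integer $i \leq n$.
\end{thm}

\begin{lem}
\label{open}
If $U$ is open in $G$, then $\tau_{n,p}(U) \leq [G:U]\,\tau_{n,p}(G)$.
\end{lem}
\begin{proof}
Coinduction multiplies dimensions by $[G:U]$. Apply Shapiro's lemma.
\end{proof}

A profinite group has \emph{finite rank} if there is a common finite bound on the number of generators needed by its subgroups. We use the following facts from \cite[Chapters 3, 4 and 7]{DDMS}. A pro-$q$ group $S$ of finite rank has an open uniform subgroup, whose minimal number of generators is the \emph{dimension} of $S$. The ring $\F_q\db{S}$ is noetherian, so every $H^n(S,\F_q)$ is finite. If $S$ is uniform of dimension $e$, then $H^2(S,\F_q)$ has dimension at most $e^2$ over $\F_q$, and $S^{q^a}$ is uniform of dimension $e$ and index $q^{ae}$.

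Suppose $Q$ has finite rank and its order involves only finitely many primes. We define the \emph{dimension} of $Q$ to be the sum, over these primes $q$, of the dimension of a Sylow $q$-subgroup. It is unchanged on passing to an open subgroup.

\begin{lem}
\label{uniform}
Such a group $Q$ has an open subgroup $\prod_q Q_q$, where each $Q_q$ is a uniform pro-$q$ group, possibly trivial.
\end{lem}
\begin{proof}
Choose a Sylow subgroup $S_q$ for each $q$. Its Frattini subgroup $\Phi(S_q)$ is open in $S_q$, so there is an open normal subgroup $L$ of $Q$ with $L \cap S_q \leq \Phi(S_q)$ for all $q$. In a finite group, a normal subgroup with this property has a normal $q$-complement, by Tate's theorem \cite{Tate}. Applying this to finite quotients, for every $q$, shows that $L$ is pronilpotent. Now take an open uniform subgroup in each Sylow subgroup of $L$.
\end{proof}

\begin{lem}
\label{order}
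For any prime $q$, an element of $\GL_r(k)$ of order $q^a$ satisfies $q^a \leq p^{2q}r$.
\end{lem}
\begin{proof}
If $q=p$, the element is unipotent and has order less than $pr$. Otherwise it has an eigenvalue of order $q^a$, so $q^a$ divides $p^f-1$ for some $f \leq r$. Writing $v_q$ for the $q$-adic valuation, we get
$$a \leq v_q(p^{2(q-1)f}-1)=v_q(p^{2(q-1)}-1)+v_q(f). \qedhere$$
\end{proof}

\section{Complexes over Elementary Abelian Groups}
\label{complexes}

Let $V$ be an elementary abelian $p$-group with basis $v_1,\ldots,v_m$. Setting $x_i=v_i-1$, we have
$$\Lambda=k[V]=k[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p).$$
We grade $\Lambda$ by giving each $x_i$ degree $1$, and write $J=(x_1,\ldots,x_m)$. For $T \geq 1$, let $P^T$ be the minimal graded free resolution of $\Lambda/J^T$. In particular $P^1$ resolves $k$.

Lower bounds for the Loewy lengths of the homology of a finite free $\Lambda$-complex go back to Carlsson \cite{Carlsson}; see also \cite{ABIM}. We need a lower bound for an individual term of a complex whose homology has small Loewy length. We obtain it by tensoring with a test module, an idea suggested by the pairings of Eisenbud and Schreyer \cite{ES}. The point of the first two lemmas is that their bounds do not depend on $m$.

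\begin{lem}
\label{degrees}
For $i \geq 1$, the homogeneous basis elements of $P^T_i$ have degrees between $T$ and $T-1+i(p-1)$.
\end{lem}
\begin{proof}
The lower bound holds because $J^T$ lies in degrees at least $T$. The minimal resolution of $k$ over $k[x]/(x^p)$ has differentials $x$ and $x^{p-1}$ alternately. Taking tensor products, we see that $\Tor^\Lambda_i(k,k)$ lies in degrees at most $i(p-1)$. The module $\Lambda/J^T$ is filtered by copies of $k$ in degrees at most $T-1$. So $\Tor_i^\Lambda(\Lambda/J^T,k)$ lies in degrees at most $T-1+i(p-1)$.
\end{proof}

\begin{lem}
\label{lift}
Let $n,t \geq 1$, and let $X$ be a non-negative chain complex of $\Lambda$-modules with $H_0(X)=k$ and $J^tH_j(X)=0$ for $0<j<n$. Put $T=n(t+np)$. Then there is a chain map $P^T \to X$, defined in degrees at most $n$, which induces the projection $\Lambda/J^T \to k$ on $H_0$.
\end{lem}
\begin{proof}
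Since $X_1 \to X_0 \to k \to 0$ is exact, there is such a map $P^1 \to X$ in degrees at most $1$.

Suppose that we have such a map $f:P^S \to X$ in degrees at most $j$, where $1 \leq j<n$. Put $S'=S+t+np$, and let $g:P^{S'} \to P^S$ be a graded chain map lifting $\Lambda/J^{S'} \to \Lambda/J^S$. By Lemma \ref{degrees}, $P^{S'}_{j+1}$ is generated in degrees at least $S'$, and $P^S_{j+1}$ is generated in degrees at most $S+np$. Hence
$$g_{j+1}(P^{S'}_{j+1}) \subseteq J^tP^S_{j+1}.$$
The map $f_j\partial:P^S_{j+1} \to X_j$ takes values in the module of cycles $Z_j(X)$. Therefore $f_jg_j\partial=f_j\partial g_{j+1}$ takes values in $J^tZ_j(X)$, which consists of boundaries. As $P^{S'}_{j+1}$ is free, $fg$ extends to degree $j+1$.

After $n-1$ steps we have a map $P^S \to X$ in degrees at most $n$, with $S=1+(n-1)(t+np) \leq T$. Compose it with a chain map $P^T \to P^S$ lifting the projection.
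\end{proof}

\begin{lem}
\label{test}
Let $n,T,\lambda$ be positive integers with $m \geq 3nT\lambda$. There is a non-zero finite $\Lambda$-module $E$ such that the image of
$$\Tor_n^\Lambda(\Lambda/J^T,E) \to \Tor_n^\Lambda(k,E)$$
has dimension at least $\lambda^n\dim E$.
\end{lem}
\begin{proof}
Divide the variables into $n$ sets, each of size at least $3T\lambda$. This writes $\Lambda=\Lambda_1 \otimes_k \cdots \otimes_k \Lambda_n$. Let $J_i$ be the augmentation ideal of $\Lambda_i$, and put
$$E_i=\Lambda_i/J_i^T, \qquad E=E_1 \otimes_k \cdots \otimes_k E_n.$$
The augmentation $E_i \to k$ induces a surjection
$$\Tor_1^{\Lambda_i}(E_i,E_i)=J_i^T/J_i^{2T} \longrightarrow J_i^T/J_i^{T+1}=\Tor_1^{\Lambda_i}(k,E_i).$$
By the K\"unneth formula, the image of $\Tor_n^\Lambda(E,E) \to \Tor_n^\Lambda(k,E)$ therefore contains $\bigotimes_i J_i^T/J_i^{T+1}$. Now $E$ is the quotient of $\Lambda$ by the ideal $\sum_i J_i^T\Lambda \subseteq J^T$, so $E \to k$ factors through $\Lambda/J^T$. Thus the image in the statement also contains $\bigotimes_i J_i^T/J_i^{T+1}$, and it is enough to show that $\dim J_i^T/J_i^{T+1} \geq \lambda\dim E_i$.

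Suppose $\Lambda_i$ has $s$ variables, and let $h_e$ be the number of its non-zero monomials of degree $e$. Such a monomial omits at least $s-e$ variables, and a monomial of degree $e+1$ involves at most $e+1$ variables. So $(e+1)h_{e+1} \geq (s-e)h_e$. For $e<T$ this gives $h_{e+1} \geq (3\lambda-1)h_e \geq 2\lambda h_e$. Hence
$$\dim E_i=\sum_{e<T}h_e \leq \frac{h_T}{2\lambda-1} \leq \frac{h_T}{\lambda}. \qedhere$$
\end{proof}

Let $X$ be a non-negative complex of projective profinite $\Lambda$-modules with $H_0(X)=k$. There is a chain map $X \to P^1$ inducing the identity on $H_0$, unique up to homotopy. For finite $E$ it gives a natural map $H_n(X \otimes_\Lambda E) \to \Tor_n^\Lambda(k,E)$. The abstract and completed tensor products agree here, by \cite[Lemma 1.1]{CC1}.

\begin{thm}
\label{complex}
Let $n,t \geq 1$, and suppose that such a complex $X$ satisfies $J^tH_j(X)=0$ for $0<j<n$. Then there is a non-zero finite $\Lambda$-module $E$ for which the image of $H_n(X \otimes_\Lambda E) \to \Tor_n^\Lambda(k,E)$ has dimension at least
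$$\left\lfloor \frac{m}{3n^2(t+np)} \right\rfloor^n \dim E.$$
\end{thm}
\begin{proof}
Put $T=n(t+np)$ and $\lambda=\lfloor m/(3nT) \rfloor$. We may assume $\lambda \geq 1$, and we take $E$ from Lemma \ref{test}. Lemma \ref{lift} gives chain maps $P^T \to X \to P^1$ in degrees at most $n$. Their composite extends to a map of resolutions lifting $\Lambda/J^T \to k$. The first map sends $n$-cycles of $P^T \otimes_\Lambda E$ to $n$-cycles of $X \otimes_\Lambda E$. So the image of $H_n(X \otimes_\Lambda E)$ in $\Tor_n^\Lambda(k,E)$ contains that of $\Tor_n^\Lambda(\Lambda/J^T,E)$.
\end{proof}

\section{Profinite Group Homology and Nilpotent Subgroups}
\label{groups}

\begin{lem}
\label{loewy}
Let $N$ be a nilpotent profinite group of class at most $c$, and $K$ a normal subgroup. Let $I$ be the augmentation ideal of the abstract group algebra $k[N]$. Then $I^{(j+1)^c}$ annihilates $H_j(K,k)$, where $N$ acts by conjugation.
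\end{lem}
\begin{proof}
Let $K_l$ be the intersection of $K$ with the $l$th term of the upper central series of $N$, so that $K_0=1$ and $K_c=K$. We show by induction on $l$ that $I^{(j+1)^l}$ annihilates $H_j(K_l,k)$ for all $j$. This is clear for $l=0$.

For $l>0$, the group $N$ acts on the Lyndon-Hochschild-Serre spectral sequence
$$E^2_{a,b}=H_a(K_l/K_{l-1},H_b(K_{l-1},k)) \Rightarrow H_{a+b}(K_l,k).$$
By induction, the closed submodules annihilated by the successive powers of $I$ filter $H_b(K_{l-1},k)$ in at most $(b+1)^{l-1}$ steps. The group $N$ acts trivially on each factor $M$ of this filtration. It also centralises $K_l/K_{l-1}$, so it acts trivially on $H_a(K_l/K_{l-1},M)$. The long exact sequences now show that $I^{(b+1)^{l-1}}$ annihilates $E^2_{a,b}$. Finally, $H_j(K_l,k)$ is filtered by subquotients of the $j+1$ modules $E^2_{j-b,b}$, $0 \leq b \leq j$.
\end{proof}

We can now prove our inequality of Golod-Shafarevich type. The nilpotent subgroup in it need not be normal.

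\begin{thm}
\label{gs}
Let $U$ be a profinite group and $N$ a nilpotent subgroup of class at most $c$. Suppose that the image of the restriction map $H^1(U,k) \to H^1(N,k)$ has dimension at least $m$. Then for every $n \geq 1$,
$$\tau_{n,p}(U) \geq \lfloor m/C \rfloor^n, \qquad \text{where } C=3n^2(n^c+np).$$
\end{thm}
\begin{proof}
Choose $m$ homomorphisms $U \to k$ whose restrictions to $N$ are linearly independent. They define a homomorphism $U \to V=k^m$ which is surjective on $N$. Let $K$ be its kernel in $N$, and let $\Lambda=k[V]$.

Take a projective resolution $F$ of $k$ over $k\db{N}$, and put $X=F \hat{\otimes}_{k\db{N}} \Lambda$. This is a complex of projective profinite $\Lambda$-modules with $H_j(X)=H_j(K,k)$. By Lemma \ref{loewy}, it satisfies the hypothesis of Theorem \ref{complex} with $t=n^c$. The map in that theorem is the natural map $H_n(N,E) \to H_n(V,E)$, which factors through $H_n(U,E)$. Hence $\dim H_n(U,E) \geq \lfloor m/C \rfloor^n \dim E$ for some non-zero finite $E$.
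\end{proof}

For example, a finite $p$-group $N$ of class $c$ which needs $m$ generators has $\dim H^n(N,k) \geq \lfloor m/C \rfloor^n$. Combining the theorem with Lemma \ref{open} gives a necessary condition for type $\FP_n$ which holds for all profinite groups.

\begin{cor}
\label{growth}
Suppose $\tau=\tau_{n,p}(G)$ is finite for some $n \geq 1$. If $U$ is open in $G$ and $N \leq U$ is nilpotent of class at most $c$, then the image of $H^1(U,k) \to H^1(N,k)$ has dimension less than $C\bigl(1+(\tau[G:U])^{1/n}\bigr)$.
\end{cor}

\begin{thm}
\label{main}
Let $G$ be a profinite group whose order involves only finitely many primes. Suppose $N$ is a nilpotent normal subgroup such that $G/N$ has finite rank and dimension $d$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has finite rank.
\item $G$ is of type $\FP_\infty$ over $\Zh$.
\item $G$ is of type $\FP_{d+1}$ over $\Zh$.
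\item For each prime $p$ dividing $|G|$, there is some $n>d$ such that $\tau_{n,p}(G)$ is finite.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii): Restriction to a Sylow $p$-subgroup $S_p$ is injective on cohomology with $p$-primary coefficients. So $\tau_{n,p}(G) \leq \dim H^n(S_p,\F_p)<\infty$. All but finitely many $S_p$ are trivial, so Theorem \ref{numerical} applies.

(ii) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (iv) follows from Theorem \ref{numerical}.

(iv) $\Rightarrow$ (i): By Lemmas \ref{open} and \ref{uniform}, we may pass to an open subgroup containing $N$ and assume that $G/N=\prod_q Q_q$. Here $Q_q$ is uniform of dimension $d_q$, and $\sum_q d_q=d$. Fix $p$, and choose $n>d$ such that $\tau=\tau_{n,p}(G)$ is finite.

Suppose that $H^1(N,k)$ is infinite. It is a discrete $G/N$-module, so it has finite submodules $W$ of arbitrarily large dimension $r$. Let $e_q$ be the exponent of the image of $Q_q$ in $\GL(W)$, and let $U$ be the preimage in $G$ of $\prod_q Q_q^{e_q}$. Then $U$ acts trivially on $W$. By Lemma \ref{order},
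$$[G:U]=\prod_q e_q^{d_q} \leq C_1r^d,$$
where $C_1$ does not depend on $W$.

Consider the exact sequence
$$H^1(U,k) \to H^1(N,k)^U \to H^2(U/N,k).$$
The middle term contains $W$. The last term is $H^2(Q_p^{e_p},k)$, which has dimension at most $d^2$. So the first map has image of dimension at least $r-d^2$, and Corollary \ref{growth} gives
$$r-d^2<C\bigl(1+(\tau C_1)^{1/n}r^{d/n}\bigr).$$
Since $d<n$, this is false for large $r$.

Thus $H^1(N,k)$ is finite. The Sylow $p$-subgroup of $N$ is a direct factor of $N$, so it is finitely generated. Being nilpotent, it has finite rank. This holds for each of the finitely many primes $p$, so $N$ has finite rank, and hence so does $G$.
\end{proof}

\section{Applications}
\label{appl}

For pro-$p$ groups everything can be read off from trivial coefficients. Part (i) below is the analogue in degree $n$ of Wilson's inequality.

\begin{cor}
\label{prop}
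Let $G$ be a pro-$p$ group with a nilpotent normal subgroup $N$ such that $G/N$ has finite rank and dimension $d$. Suppose $H^n(G,\F_p)$ is finite for some $n \geq 1$.
\begin{enumerate}[(i)]
\item There is a constant $B$ such that every open subgroup $U$ can be generated by at most $B[G:U]^{1/n}$ elements.
\item If $n>d$, then $G$ has finite rank.
\end{enumerate}
\end{cor}
\begin{proof}
The minimal number of generators of $U$ is $\dim H^1(U,k)$. The kernel of $H^1(U,k) \to H^1(U \cap N,k)$ has dimension at most the rank of $G/N$, and its image is bounded by Corollary \ref{growth}. This proves (i). Part (ii) is a case of Theorem \ref{main}.
\end{proof}

\begin{cor}
\label{kropholler}
Let $G$ be a soluble pro-$p$ group such that $H^n(G,\F_p)$ is finite for all $n$. Suppose that $G$ is virtually metanilpotent, or that it embeds as an abstract group in $\GL_r(L)$ for some field $L$. Then $G$ has finite rank, and so is poly-procyclic.
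\end{cor}
\begin{proof}
In the linear case, the Lie-Kolchin-Mal'cev theorem gives an abstract subgroup $H$ of finite index with $[H,H]$ nilpotent. The closure of $H$ is then open and nilpotent-by-abelian. So in both cases we may assume, by Lemma \ref{open}, that $G$ has a normal subgroup $N$ with $N$ and $G/N$ nilpotent. Since $H^1(G,\F_p)$ is finite, $G/N$ is finitely generated, and hence of finite rank. Apply Corollary \ref{prop}.
\end{proof}

We now show that neither the exponent $1/n$ nor the condition $n>d$ can be improved. Groups of the following shape were studied by King; see \cite{King}, and the examples in \cite{BK} for $d=2$. We give a proof because we need the exact dimension.

\begin{prop}
\label{sharp}
For every $p$ and every $d \geq 1$, there is a pro-$p$ group $G=\F_p\db{t} \rtimes \Z_p^d$ with $H^n(G,\F_p)$ finite for all $n \leq d$. It has open subgroups $U$ of arbitrarily large index which need at least $[G:U]^{1/d}$ generators.
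\end{prop}
\begin{proof}
Put $A=k\db{t}$, $\Gamma=1+tA$ and $D=A^{\hat{\otimes}d}=k\db{t_1,\ldots,t_d}$. An element $u \in \Gamma$ acts on $A$ by multiplication. It acts diagonally on $D$ as multiplication by $\bar{u}=\prod_i u(t_i)$.

For a non-maximal prime ideal $\mathfrak{p}$ of $D$, let $\Gamma_\mathfrak{p}$ be the closed subgroup of those $u$ with $\bar{u}-1 \in \mathfrak{p}$. We claim that it has infinite index in $\Gamma$. As $D/\mathfrak{p}$ is a domain of characteristic $p$, the pro-$p$ group $\Gamma/\Gamma_\mathfrak{p}$ is torsion-free. So it suffices to show that $\Gamma_\mathfrak{p} \neq \Gamma$.

Enlarging $\mathfrak{p}$, we may assume that $D/\mathfrak{p}$ has Krull dimension $1$. Its normalisation is then $k'\db{s}$ for a finite field $k'$. The images of the $t_i$ lie in $sk'\db{s}$, and are not all zero. Since $u(\rho)^p=u(\rho^p)$, we may repeatedly replace $p$ equal images by a single $p$th power. Thus, for all $u$, the image of $\bar{u}$ is $\prod_{j=1}^h u(\rho_j)^{m_j}$, where $h \geq 1$, the $\rho_j$ are distinct and non-zero, and $0<m_j<p$. Let $\rho_1$ have the least valuation $v>0$. If $1-t^a \in \Gamma_\mathfrak{p}$ for all $a \geq 1$, then
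$$\sum_j m_j\rho_j^{a+i} \equiv 0 \pmod{s^{2av}} \qquad (a \geq 1,\ 0 \leq i<h).$$
By Cramer's rule, $s^{2av}$ divides $\Delta\rho_1^a$, where $\Delta \neq 0$ is the Vandermonde determinant of the $\rho_j$. This is false for large $a$, and the claim follows.

Each $\Gamma_\mathfrak{p}$ therefore has Haar measure $0$. So for $i=1,\ldots,d$ we can choose $u_i \in \Gamma$ such that $\bar{u}_i-1$ lies in no prime minimal over $(\bar{u}_1-1,\ldots,\bar{u}_{i-1}-1)$. Each choice lowers the Krull dimension of the quotient by $1$, so $D/(\bar{u}_1-1,\ldots,\bar{u}_d-1)$ is finite. Let the $i$th generator of $Q=\Z_p^d$ act on $A$ as $u_i$, and put $G=A \rtimes Q$.

By Nakayama's lemma, $D$ is finitely generated over the noetherian ring $k\db{Q}$. So are its quotients $A^{\hat{\otimes}i}$ for $i \leq d$. The ring $H^*(A,k)$ is generated by $H^1(A,k)$ and its image under the Bockstein map. Dually, $H_j(A,k)$ embeds as a $Q$-module in a finite direct sum of modules $A^{\hat{\otimes}i}$ with $i \leq j$. It is thus finitely generated for $j \leq d$. The Lyndon-Hochschild-Serre spectral sequence now shows that $H_n(G,k)$ is finite for $n \leq d$.

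Finally, $Q^{p^a}$ acts trivially on $A/t^{p^a}A$. So $A \rtimes Q^{p^a}$ has index $p^{ad}$ and needs at least $p^a$ generators.
\end{proof}

\section{Infinitely Many Primes}
\label{primes}

Question 5.2 of \cite{CC1} asks whether every soluble profinite group of type $\FP_\infty$ over $\Zh$ has finite rank. Theorem \ref{main} shows that a counterexample which is nilpotent-by-(finite rank) must involve infinitely many primes. We now construct one.

For each pair of primes $p$ and $f$, let $W_{p,f} \cong \Z_p^f$ be the ring of integers of the unramified extension of $\mathbb{Q}_p$ of degree $f$. Choose a root of unity $\zeta_{p,f} \in W_{p,f}$ of order
$$\nu_{p,f}=1+p+\cdots+p^{f-1}.$$
Put $A_p=\prod_f W_{p,f}$ and $A=\prod_p A_p \cong \Zh^{\mathbb{N}}$. Let a generator $z$ of $\Zh$ act on each $W_{p,f}$ as multiplication by $\zeta_{p,f}$. For the rest of the paper,
$$G=A \rtimes \Zh.$$
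This group is torsion-free, metabelian and of infinite rank.

\begin{lem}
\label{weights}
Let $\bar{k}$ be the algebraic closure of $k=\F_p$. Then $z$ is diagonalisable on $\bar{k} \otimes_k H^n(A_p,k)$, and each eigenvalue has multiplicity at most $2^n$.
\end{lem}
\begin{proof}
The ring $H^*(A_p,k)$ is the exterior algebra on $\bigoplus_f (W_{p,f}/pW_{p,f})^*$. Over $\bar{k}$, the summand indexed by $f$ has a basis of eigenvectors with eigenvalues $\omega_f^{p^i}$, $0 \leq i<f$, where $\omega_f$ has order $\nu_{p,f}$. So in degree $n$ there is a basis of eigenvectors indexed by the families of subsets $\Sigma_f \subseteq \{0,\ldots,f-1\}$ with $\sum_f |\Sigma_f|=n$. The corresponding eigenvalue is
$$\prod_f \omega_f^{a_f}, \qquad a_f=\sum_{i \in \Sigma_f}p^i.$$
For distinct primes $f$ and $g$ we have $\gcd(p^f-1,p^g-1)=p-1$, so $\nu_{p,f}$ and $\nu_{p,g}$ are coprime. The eigenvalue therefore determines each $a_f$ modulo $\nu_{p,f}$. As $0 \leq a_f \leq \nu_{p,f}$, it determines each $\Sigma_f$, except that it does not distinguish the empty set from the full set. But $\Sigma_f$ can be full only when $f \leq n$. This leaves at most $2^n$ possibilities.
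\end{proof}

\begin{thm}
\label{example}
The group $G$ is of type $\FP_\infty$ over $\Zh$.
\end{thm}
\begin{proof}
Fix $p$, and let $M$ be a simple $k\db{G}$-module. Write $A=A_p \times A'$. The order of $A'$ is prime to $p$, so $H^n(G,M)=H^n(G/A',M^{A'})$. As $M^{A'}$ is $0$ or $M$, we may assume that $A'$ acts trivially. The normal pro-$p$ subgroup $A_p$ acts trivially too. So $M$ is a simple $\Zh$-module, and $z$ is diagonalisable on $\bar{k} \otimes_k M$.

By Lemma \ref{weights}, the kernel and cokernel of $z-1$ on $H^j(A_p,M)=H^j(A_p,k) \otimes_k M$ have dimension at most $2^j\dim M$. These are the groups $H^i(\Zh,H^j(A_p,M))$ for $i=0,1$, and the groups with $i>1$ vanish. The spectral sequence for $G/A'=A_p \rtimes \Zh$ now gives $\tau_{n,p}(G) \leq 2^{n+1}$. This bound does not depend on $p$, so Theorem \ref{numerical} applies.
\end{proof}

It follows that $G$ is of type $\FP_\infty$ over every commutative profinite ring; see \cite[Section 3]{CC1}.

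\begin{prop}
\label{vanish}
For every commutative profinite ring $R$ and every $n$, we have $H^n_R(G,R\db{G})=0$.
\end{prop}
\begin{proof}
The ring $R$ is a product of pro-$p$ rings, so we may assume that it is pro-$p$. Put $\Lambda=R\db{G}$. Since $R$ is of type $\FP_\infty$ over $\Lambda$, we may compute $\Ext_\Lambda^n(R,\Lambda)$ in abstract modules, by \cite[Lemma 1.2]{CC1}.

Choose a prime $f>n$. Let $W=W_{p,f}$, which is normal in $G$, and put $\Omega=R\db{G/W}$. On either side, $\Lambda$ is a product of copies of $R\db{W}=R\db{y_1,\ldots,y_f}$. So the Koszul complex on $y_1,\ldots,y_f$ is a finite free resolution of the $\Lambda$-module $\Omega$. Its $\Lambda$-dual is again a Koszul complex, with cohomology only in degree $f$. Hence $\Ext^i_\Lambda(M,\Lambda)=0$ for $i<f$ whenever $M$ is a free $\Omega$-module. By induction on $i$ and dimension shifting, the same holds for every $\Omega$-module $M$. Take $M=R$.
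\end{proof}

\begin{rem}
\label{conflict}
It is asserted in \cite{CC2} that every soluble profinite group $H$ of type $\FP_\infty$ over $R$ has $H^n_R(H,R\db{H}) \neq 0$ for some $n$. Theorem \ref{example} and Proposition \ref{vanish} show that this is false in that generality. The finite rank of torsion-free soluble pro-$p$ groups of type $\FP_\infty$ is deduced there from this assertion. Our group is not pro-$p$, so it does not refute that conclusion. Corollary \ref{kropholler} proves the conclusion independently for virtually metanilpotent groups, with or without torsion.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABIM} L. L. Avramov, R.-O. Buchweitz, S. B. Iyengar and C. Miller, \emph{Homology of perfect complexes}, Adv. Math. 223 (2010).

\bibitem{BK} M. R. Bridson and D. H. Kochloukova, \emph{The torsion-free rank of homology in towers of soluble pro-$p$ groups}, arXiv:1604.03857.

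\bibitem{Carlsson} G. Carlsson, \emph{On the homology of finite free $(\Z/2)^n$-complexes}, Invent. Math. 74 (1983).

\bibitem{CS} T. Cohen and M. Shusterman, \emph{Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for profinite groups}, arXiv:2606.23600.

\bibitem{CC1} G. Corob Cook, \emph{Bieri-Eckmann criteria for profinite groups}, arXiv:1412.1703.

\bibitem{CC2} G. Corob Cook, \emph{On profinite groups of type $\FP_\infty$}, arXiv:1412.1876.

\bibitem{CV} G. Corob Cook and M. Vannacci, \emph{Probabilistic finiteness properties for profinite groups}, arXiv:1907.05063.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

\bibitem{King} J. D. King, \emph{Homological finiteness conditions for pro-$p$ groups}, Comm. Algebra 27 (1999).

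\bibitem{Koch} D. H. Kochloukova, \emph{Metabelian pro-$p$ groups of type $\FP_m$}, J. Group Theory 3 (2000).

\bibitem{KP} D. H. Kochloukova and A. G. S. Pinto, \emph{Homological growth of nilpotent-by-abelian pro-$p$ groups}, arXiv:2510.00421.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, Springer, 2000.

\bibitem{Tate} J. Tate, \emph{Nilpotent quotient groups}, Topology 3 (1964), suppl. 1.

\bibitem{Wilson} J. S. Wilson, \emph{Finite presentations of pro-$p$ groups and discrete groups}, Invent. Math. 105 (1991).

\end{thebibliography}

\end{document}
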